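\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Mixed norms of free random variables]
{A direct proof of the mixed-norm inequality for free random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
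For $1\le q\le p<\infty$, Rosenthal's inequality determines the mixed norm
of $n$ independent copies of a random variable $f$:
\begin{equation}\tag{$\Sigma_{pq}$}
\Big\|\Big(\sum_{k=1}^n|f_k|^q\Big)^{\frac1q}\Big\|_p\sim
\max\big\{n^{\frac1p}\|f\|_p,\ n^{\frac1q}\|f\|_q\big\}.
\end{equation}
Junge and Parcet found the counterpart of this formula for copies which are
free over a von Neumann subalgebra. It has four terms, it includes
$p=\infty$, and the copies span a complemented subspace of $L_p(\ell_q^n)$.
We give a short proof of their theorem, with constant $16$ for all $p$, $q$
and $n$, which also applies to variables with different distributions. The
tools are a data processing inequality, the first-letter decomposition of
the free Fock space and McCarthy's inequality.
\end{abstract}

\maketitle

\section*{Introduction}

Rosenthal's inequality \cite{Ro} expresses the moments of a sum of
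independent random variables through a diagonal term and an averaged term.
Its noncommutative versions \cite{JX1,JX2} are basic in the embedding theory
of noncommutative $L_p$ spaces. For free variables the inequality survives
at $p=\infty$, by work of Voiculescu \cite{V}, Junge \cite{J} and Junge,
Parcet and Xu \cite{JPX}. In the classical setting one passes to
$(\Sigma_{pq})$ by a change of variables. This is not possible for
operators, because the norm of Pisier's space $L_p(\ell_q)$ \cite{P} is not
the norm of an expression such as $(\sum_k|x_k|^q)^{1/q}$. The free form of
$(\Sigma_{pq})$ is the main theorem of the memoir \cite{JP1} of Junge and
Parcet, who report there that their attempts at a direct proof did not
succeed. The purpose of this paper is to supply one.

\medskip
\noindent\textbf{1. Intersection spaces.}
Let $\N\subset\M$ be von Neumann algebras with a normal faithful
conditional expectation $\E:\M\to\N$. Fix a normal faithful state $\varphi$
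on $\N$ and equip $\M$ with $\varphi\circ\E$. Throughout the paper
\[
1\le q\le p\le\infty\qquad\text{and}\qquad 1/r=1/q-1/p .
\]
To each of the four pairs $u,v\in\{2r,\infty\}$ we attach the index
$s=s(u,v)\in[q,p]$ given by $1/s=1/u+1/p+1/v$. The space
$\J_{p,q}^n(\M,\E)$ of \cite{JP1} is the intersection of the four weighted
conditional spaces $n^{1/s}L^p_{(u,v)}(\M,\E)$. Explicitly, it is $L_p(\M)$
with the norm
\[
\|x\|_{\J_{p,q}^n}=\max_{u,v\in\{2r,\infty\}}n^{\frac1s}
\sup\big\{\|axb\|_s \;\big|\; a\in\ball_{L_u(\N)},\ b\in\ball_{L_v(\N)}\big\},
\]
where $\ball_X$ denotes the closed unit ball of $X$.

\medskip
\noindent\textbf{2. Main embedding theorem.}
For $1\le k\le n$ let $\sA_k=\M\oplus\M$. It contains $\N$ diagonally, with
conditional expectation $(x',x'')\mapsto\frac12(\E(x')+\E(x''))$. Let
$\A=*_\N\sA_k$ be the reduced amalgamated free product. Given
$x\in L_p(\M)$, write $x_k$ for the element $(x,-x)$ of
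$L_p(\sA_k)\subset L_p(\A)$. The following is Theorem D of \cite{JP1}, with
an explicit constant.

\begin{mainthm}\label{A}
Let $1\le q\le p\le\infty$. The map $Ux=(x_1,\dots,x_n)$ satisfies
\[
\|x\|_{\J_{p,q}^n}\le\|Ux\|_{L_p(\A;\ell_q^n)}\le16\,\|x\|_{\J_{p,q}^n}.
\]
Moreover, there is a contraction $W:L_p(\A;\ell_q^n)\to\J_{p,q}^n(\M,\E)$,
given by a formula independent of $q$, such that $WU$ is the identity. In
particular $UW$ is a projection of norm at most $16$ onto the image of $U$.
\end{mainthm}

Neither the equality of the distributions nor the vanishing of the means
plays a role in the norm estimate. Let $\sA_1,\dots,\sA_n$ be arbitrary von
Neumann algebras with normal faithful conditional expectations onto $\N$,
and let $\A=*_\N\sA_k$. For $y=(y_1,\dots,y_n)$ in $L_p(\A)^n$ put
\[
\tn{y}=\max_{u,v\in\{2r,\infty\}}
\sup\Big\{\Big(\sum_{k=1}^n\|ay_kb\|_s^s\Big)^{\frac1s}\;\Big|\;
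a\in\ball_{L_u(\N)},\ b\in\ball_{L_v(\N)}\Big\}.
\]

\begin{mainthm}\label{B}
Let $1\le q\le p\le\infty$ and $y\in L_p(\A)^n$.
\begin{itemize}
\item[i)] We always have $\tn{y}\le\|y\|_{L_p(\A;\ell_q^n)}$.
\item[ii)] If $y_k\in L_p(\sA_k)$ for all $k$, then
$\|y\|_{L_p(\A;\ell_q^n)}\le4^{1+\frac1r}\,\tn{y}\le16\,\tn{y}$.
\end{itemize}
\end{mainthm}

The interpolation theorem for intersections, Theorem C of \cite{JP1}, is
now a formal consequence.

\begin{maincor}\label{C}
Let $1\le p\le\infty$, $0<\theta<1$ and $1/q=1-\theta+\theta/p$. Then
\[
\tfrac1{16}\,\|x\|_{\J_{p,q}^n}\le
\|x\|_{[\J_{p,1}^n(\M,\E),\,\J_{p,p}^n(\M,\E)]_\theta}\le
16\,\|x\|_{\J_{p,q}^n}.
\]
\end{maincor}

\medskip
\noindent\textbf{3. Earlier work and method.}
The proof in \cite{JP1} reaches Theorem \ref{A} by interpolating
intersections. To do so it develops interpolation and duality for
amalgamated $L_p$ spaces, proves estimates for interpolated martingale
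Hardy and BMO norms, and factorizes $\J^n_{p,q}$ as a module tensor product.
It also relies on the noncommutative Burkholder and free Rosenthal
inequalities. The case $q=1$ for independent copies goes back to
\cite{JP0}, and the case $(p,q)=(\infty,2)$ is treated separately in
\cite{JP2}. The bound for the constant in \cite{JP1} blows up as
$(p,q)\to(\infty,1)$. Junge and Parcet return to these norms in \cite{JP3},
where they obtain a transference principle with constants independent of
$p$ and $q$. We therefore claim novelty for the proof, and not for the
uniformity of the constant.

We use none of the results just listed. The norm of $L_p(\A;\ell_q^n)$ is a
supremum of weighted $\ell_q(L_q)$ norms, and we decompose the weight
instead of the variables. Up to a constant, the quantities to be estimated
are $\|\rho^{1/2r}y_k\rho^{1/2r}\|_q$, with $\rho$ the density of a state
on $\A$. There are three steps.
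\begin{itemize}
\item[(a)] This quantity can only increase when $\rho$ is replaced by its
restriction $\rho_k$ to $\sA_k$.
\item[(b)] Freeness gives $\rho_k\le2(\E\rho+\psi_k)$, where the $\psi_k$
are positive and have total mass at most $1$.
\item[(c)] We have $(\E\rho+\psi_k)^{1/2r}=(\E\rho)^{1/2r}+h_k$ with
$\sum_k\|h_k\|_{2r}^{2r}\le1$.
\end{itemize}
Expanding the weight on both sides of $y_k$ produces four terms, and by
H\"older's inequality these are the four terms of $\tn{y}$.

Each step has a known source. Step (a) is a two-sided form of a case of the
data processing inequality for $\alpha$-$z$ R\'enyi divergences
\cite{Z,Ka,HJ}. We prove it in full, along the lines of that literature: an
interpolation argument for bounded elements, as in \cite{HJX,B,Je}, followed
by an optimal H\"older factorization, as in \cite{Ka,HJ}. Step (b) applies
to the vector $\rho^{1/2}$ the Fock space decomposition which underlies
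Voiculescu's inequality \cite{V,J}. Step (c) is McCarthy's inequality
\cite{Mc}. As far as we know, their combination is new.

\medskip
\noindent\textbf{Background and notation.}
Apart from the standard facts on Haagerup $L_p$ spaces and free products
recalled below, we need only Pisier's formula \eqref{pisier} for the norm of
$L_p(\A;\ell_q^n)$. It concerns a single algebra, with no subalgebras or
freeness, and \cite{JP1} also takes it as background from \cite{JX2}. No
algebra is assumed to be semifinite or hyperfinite. For a finite sequence we
write $\|(z_k)\|_s=(\sum_k\|z_k\|_s^s)^{1/s}$, and all such sums are read as
maxima when $s=\infty$.

\section{Noncommutative integration}

In this section we state the facts to be used and prove two elementary
inequalities.

\subsection{Noncommutative $L_p$ spaces}
Let $\B$ be a von Neumann algebra with a normal faithful state. We write
$L_s(\B)$, $0<s\le\infty$, for its Haagerup spaces and $\tr$ for the trace
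functional on $L_1(\B)$, see \cite{T}. We freely use H\"older's inequality,
duality, polar decomposition and the operator monotonicity of
$e\mapsto e^\lambda$ for $0<\lambda\le1$. A \emph{density} is a positive
element of $L_1(\B)$. A positive element is \emph{faithful} if its support
is $1$, and then its powers can be cancelled from either side of an
identity. The construction does not depend on the state, so any faithful
density can serve as the reference one.

\smallskip
\noindent\textsc{Factorization} \cite[Lemma A.58]{H}.
If $z,e\in L_s(\B)$, $e\ge0$ and $zz^*\le C^2e^2$, then $z=ec$ for some
$c\in\B$ with $\|c\|\le C$. Hence, for positive $e$ and $f$,
\begin{equation}\label{mono}
\alpha^*\alpha\le e^2\ \text{ and }\ \beta\beta^*\le f^2
\quad\Longrightarrow\quad\|\alpha y\beta\|_q\le\|eyf\|_q .
\end{equation}

\smallskip
\noindent\textsc{Kosaki's interpolation} \cite{Ko}.
Let $d$ be a faithful density. For $2\le s<\infty$ let $X_s(\B,d)$ be the
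completion of $\B$ for the norm $\|d^{1/s}b\|_s$. Then, isometrically,
\begin{equation}\label{kosaki}
[\B,X_2(\B,d)]_{1/t}=X_{2t}(\B,d)\qquad(1\le t<\infty).
\end{equation}
In particular, every $b\in\B$ satisfies
\begin{equation}\label{logconv}
\|d^{1/2t}b\|_{2t}\le\|b\|_\infty^{1-1/t}\,\|d^{1/2}b\|_2^{1/t}.
\end{equation}

\smallskip
\noindent\textsc{Analytic elements} \cite[Lemma 1.1]{JX1}.
The entire analytic elements for the modular group $b\mapsto d^{it}bd^{-it}$
form a weak$^*$ dense $*$-subalgebra $\B_a$ of $\B$. For $0<s<\infty$ we have
\begin{equation}\label{analytic}
d^{1/s}\B_a=d^{1/2s}\B_a\,d^{1/2s}=\B_a\,d^{1/s},
\end{equation}
and this subspace is dense in $L_s(\B)$.

\smallskip
\noindent\textsc{Conditional expectations} \cite{JX1}.
Let $\cE:\A\to\B$ be a normal conditional expectation which preserves a
normal faithful state. Then $L_s(\B)\subset L_s(\A)$ isometrically, in a way
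compatible with products and powers. For $1\le s\le\infty$, $\cE$ extends to
a positive contractive projection of $L_s(\A)$ onto $L_s(\B)$, and
$\tr\circ\,\cE=\tr$. Moreover $\cE(ayb)=a\,\cE(y)\,b$ for $a\in L_u(\B)$,
$y\in L_s(\A)$ and $b\in L_v(\B)$ with $1/u+1/s+1/v\le1$. Thus, for a
density $\rho$ of $\A$, the element $\cE\rho$ is the density of the
restriction of $\tr(\rho\,\cdot)$ to $\B$. It is faithful if $\rho$ is.

\smallskip
The next lemma is McCarthy's inequality \cite{Mc}, see \cite{FK} for
Haagerup spaces. We include a proof of the case which we need.

\begin{lemma}\label{mccarthy}
Let $1\le t<\infty$ and let $e,h\in L_t(\B)$ be positive, with $g=e+h$
faithful. Then $\|e\|_t^t+\|h\|_t^t\le\|g\|_t^t$.
\end{lemma}

\begin{proof}
Write $e^{1/2}=g^{1/2}c_1$ and $h^{1/2}=g^{1/2}c_2$ with contractions
$c_1,c_2\in\B$. Cancelling $g^{1/2}$ in $e+h=g$ gives
$c_1c_1^*+c_2c_2^*=1$. By \eqref{logconv} with $d=g^t$,
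\[
\|e\|_t^t=\|g^{1/2}c_1\|_{2t}^{2t}\le\|g^{t/2}c_1\|_2^2=\tr(g^tc_1c_1^*).
\]
Likewise $\|h\|_t^t\le\tr(g^tc_2c_2^*)$, and we add the two estimates.
\end{proof}

\subsection{Vector-valued $L_p$ spaces}
The space $L_p(\A;\ell_q^n)$ is $L_p(\A)^n$ with the norm of
$[L_p(\A;\ell_\infty^n),L_p(\A;\ell_1^n)]_{1/q}$. For $q\le p$ this norm is
given by
\begin{equation}\label{pisier}
\|y\|_{L_p(\A;\ell_q^n)}=\sup\big\{\|(\alpha y_k\beta)\|_q\;\big|\;
\alpha,\beta\in\ball_{L_{2r}(\A)}\big\}.
\end{equation}
This is due to Pisier \cite{P} for hyperfinite algebras and to Junge and Xu
\cite{JX2} in general. Theorems \ref{A} and \ref{B} use the norm only
through \eqref{pisier}, which may equally be taken as its definition. Lower
estimates come from the following choice of weight.

\begin{lemma}\label{weight}
Let $1\le r<\infty$ and $1/t=1/s+1/2r\le1$. If $z_1,\dots,z_n\in L_s(\A)$,
then
\[
\|(z_k)\|_s\le\sup_{\beta\in\ball_{L_{2r}(\A)}}\|(z_k\beta)\|_t
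\qquad\text{and}\qquad
\|(z_k)\|_s\le\sup_{\alpha\in\ball_{L_{2r}(\A)}}\|(\alpha z_k)\|_t .
\]
\end{lemma}

\begin{proof}
By taking adjoints it suffices to prove the first inequality. Suppose that
$s<\infty$ and $\|(z_k)\|_s=1$. Put $\beta=(\sum_k|z_k|^s)^{1/2r}$, so that
$\|\beta\|_{2r}=1$. Operator monotonicity gives $|z_k|^{s/r}\le\beta^2$.
Since $1+s/2r=s/t$, it follows from \eqref{mono} that
\[
\sum_k\|z_k\beta\|_t^t\ge\sum_k\big\|z_k|z_k|^{s/2r}\big\|_t^t
=\sum_k\|z_k\|_s^s=1 .
\]
If $s=\infty$, then $t=2r$. Every element of $\ball_{L_1(\A)}$ is a product
$\beta\gamma$ with $\beta\in\ball_{L_{2r}(\A)}$ and
$\gamma\in\ball_{L_{(2r)'}(\A)}$. By duality,
$\|z_k\|_\infty\le\sup_\beta\|z_k\beta\|_{2r}$ for each $k$.
\end{proof}

\section{Restrictions of densities}

We now carry out steps (a), (b) and (c). In this section $q<p$, so that
$1\le q\le r<\infty$.

\subsection{A data processing inequality}
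The first step is valid for any conditional expectation $\cE:\A\to\B$ as
above.

\begin{lemma}\label{dpi}
Let $\rho$ be a faithful density of $\A$ and let $d=\cE\rho$. Then
\[
\big\|\rho^{1/2r}x\rho^{1/2r}\big\|_q\le\big\|d^{1/2r}x\,d^{1/2r}\big\|_q
\qquad\text{for all }x\in L_p(\B).
\]
\end{lemma}

\begin{proof}
\textsc{Step 1.} For $c\in\B$ we have
$\|\rho^{1/2}c\|_2^2=\tr(\rho cc^*)=\tr(d\,cc^*)=\|d^{1/2}c\|_2^2$. Hence the
inclusion $\B\to\A$ extends to an isometry $X_2(\B,d)\to X_2(\A,\rho)$.
Interpolating by \eqref{kosaki}, and then taking adjoints, we obtain
\begin{equation}\label{bounded}
\|\rho^{1/2r}c\|_{2r}\le\|d^{1/2r}c\|_{2r}\quad\text{and}\quad
\|c\rho^{1/2r}\|_{2r}\le\|c\,d^{1/2r}\|_{2r}\qquad(c\in\B).
\end{equation}

\smallskip
\noindent\textsc{Step 2.} We may assume that $x\in d^{1/2p}\B_a\,d^{1/2p}$,
where $\B_a$ is taken with respect to $d$. For $p<\infty$ this subspace is
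dense, and both sides of the inequality are continuous in $x$. For
$p=\infty$, Kaplansky's theorem provides a bounded net $(x_i)$ in $\B_a$
which converges $*$-strongly to $x$. Then $\|d^{1/2r}(x_i-x)\|_{2r}\to0$ by
\eqref{logconv}, and $\|\rho^{1/2r}(x_i-x)\|_{2r}\to0$ by \eqref{bounded}.
So both sides pass to the limit in this case too.

\smallskip
\noindent\textsc{Step 3.} For such an $x$ put $y=d^{1/2r}x\,d^{1/2r}$. By
\eqref{analytic} we have $y=d^{1/q}b_1=b_2\,d^{1/q}$ with $b_1,b_2\in\B$.
Thus $yy^*$ and $y^*y$ are dominated by a multiple of $d^{2/q}$. Since
$q/2r\le1$, both $|y^*|^{q/r}$ and $|y|^{q/r}$ are dominated by a multiple
of $d^{1/r}$. Therefore there are $c_1,c_2\in\B$ with
\[
|y^*|^{q/2r}=d^{1/2r}c_1\qquad\text{and}\qquad|y|^{q/2r}=c_2\,d^{1/2r}.
\]
Let $y=w|y|$ be the polar decomposition and put $z=w|y|^{q/p}\in L_p(\B)$,
with $z=w$ when $p=\infty$. As $q/r+q/p=1$,
\[
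d^{1/2r}x\,d^{1/2r}=y=|y^*|^{q/2r}\,z\,|y|^{q/2r}
=d^{1/2r}c_1z\,c_2\,d^{1/2r},
\]
so that $x=c_1z\,c_2$. H\"older's inequality and \eqref{bounded} now give
\begin{align*}
\|\rho^{1/2r}x\rho^{1/2r}\|_q
&\le\|\rho^{1/2r}c_1\|_{2r}\,\|z\|_p\,\|c_2\rho^{1/2r}\|_{2r}\\
&\le\big\||y^*|^{q/2r}\big\|_{2r}\,\|z\|_p\,\big\||y|^{q/2r}\big\|_{2r}
\le\|y\|_q.\qedhere
\end{align*}
\end{proof}

\subsection{Amalgamated free products}
Let $\A=*_\N\sA_k$ be as in Theorem \ref{B}; we refer to \cite{JPX} for the
construction. We write $\E$ for the conditional expectation of $\A$ onto
$\N$ and $\D$ for the density of the faithful state $\varphi\circ\E$. Let
$\cE_k:\A\to\sA_k$ be the state preserving conditional expectation, and let
$\sA_k^\circ=\sA_k\cap\ker\E$. A \emph{reduced word} is a product
$c_1\cdots c_m$ with $m\ge1$, $c_i\in\sA_{j_i}^\circ$ and
$j_i\ne j_{i+1}$. Freeness means that $\E$ vanishes on reduced words.
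Together with $\N$, these span a weak$^*$ dense $*$-subalgebra of $\A$.

The algebra $\A$ acts by left multiplication on $L_2(\A)$, whose inner
product is $\langle\xi,\eta\rangle=\tr(\xi^*\eta)$. Let $H_k$ be the closed
span of the vectors $w\D^{1/2}$, where $w$ is a reduced word with first
letter in $\sA_k^\circ$. If $w$ and $w'$ begin in different algebras, then
$w^*w'$ is reduced. Hence we have an orthogonal decomposition
\[
L_2(\A)=L_2(\N)\oplus H_1\oplus\cdots\oplus H_n .
\]
Two properties are immediate from the definition: each summand is invariant
under $\N$, and $\sA_k^\circ$ maps $H_k^\perp$ into $H_k$. The following
lemma is the only place where freeness is used.

\begin{lemma}\label{free}
Let $\rho$ be a faithful density of $\A$. There are positive elements
$a\in L_{2r}(\N)$ and $h_k\in L_{2r}(\sA_k)$, $1\le k\le n$, such that
\[
(\cE_k\rho)^{1/r}\le2^{1/r}(a+h_k)^2,\qquad
\|a\|_{2r}^{2r}=\tr\rho,\qquad\sum_{k=1}^n\|h_k\|_{2r}^{2r}\le\tr\rho .
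\]
\end{lemma}

\begin{proof}
\textsc{Step 1.} Put $\xi=\rho^{1/2}$ and write $\xi=\xi_k+\eta_k$ with
$\xi_k\in H_k$ and $\eta_k\in H_k^\perp$. The densities
$\psi_k=\cE_k(\xi_k\xi_k^*)$ satisfy
\[
\sum_k\tr\psi_k=\sum_k\|\xi_k\|_2^2\le\|\xi\|_2^2=\tr\rho .
\]
Let $c\in\sA_k$ be positive. The element $c-\E(c)$ maps $\eta_k$ into $H_k$,
while the positive operator $\E(c)$ preserves $H_k$ and $H_k^\perp$.
Consequently
\[
\langle\eta_k,c\,\eta_k\rangle=\langle\eta_k,\E(c)\eta_k\rangle
\le\langle\xi,\E(c)\xi\rangle=\tr(\rho\,\E(c))=\tr(\E(\rho)\,c).
\]
It follows that
\[
\tr(\rho c)=\|c^{1/2}\xi\|_2^2
\le2\|c^{1/2}\eta_k\|_2^2+2\|c^{1/2}\xi_k\|_2^2
\le2\tr\big((\E\rho+\psi_k)\,c\big).
\]
In other words, $\cE_k\rho\le2(\E\rho+\psi_k)$ in $L_1(\sA_k)$.

\smallskip
\noindent\textsc{Step 2.} Define
\[
a=(\E\rho)^{1/2r}\qquad\text{and}\qquad h_k=(\E\rho+\psi_k)^{1/2r}-a .
\]
Clearly $\|a\|_{2r}^{2r}=\tr\rho$. Operator monotonicity shows that
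$h_k\ge0$ and, by Step 1, that
$(\cE_k\rho)^{1/r}\le2^{1/r}(\E\rho+\psi_k)^{1/r}=2^{1/r}(a+h_k)^2$. Since
$\E\rho$ is faithful, Lemma \ref{mccarthy} applies and yields
\[
\|h_k\|_{2r}^{2r}\le\|a+h_k\|_{2r}^{2r}-\|a\|_{2r}^{2r}=\tr\psi_k .
\]
We conclude by summing over $k$.
\end{proof}

\section{Main results}

We first compute the mixed norm of arbitrary free variables, and then
specialize to copies.

\subsection{Mixed norms of free variables}

\begin{proof}[Proof of Theorem \ref{B}]
If $q=p$, then $r=\infty$ and both norms equal $\|(y_k)\|_p$. We may
therefore assume that $r<\infty$.

\smallskip
\noindent\textsc{The lower estimate.} Fix $u,v\in\{2r,\infty\}$,
$a\in\ball_{L_u(\N)}$ and $b\in\ball_{L_v(\N)}$. Starting from the sequence
$(ay_kb)$, apply Lemma \ref{weight} on the left if $u=\infty$, and then on
the right if $v=\infty$. In all four cases the final exponent is $q$ and the
resulting weights lie in $\ball_{L_{2r}(\A)}$. Thus
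$\|(ay_kb)\|_s\le\|y\|_{L_p(\A;\ell_q^n)}$ by \eqref{pisier}, which proves
i).

\smallskip
\noindent\textsc{The upper estimate.} Let $y_k\in L_p(\sA_k)$. Given
$\alpha,\beta\in\ball_{L_{2r}(\A)}$ and $\varepsilon>0$, consider the
faithful density
\[
\rho=|\alpha|^{2r}+|\beta^*|^{2r}+\varepsilon\D,
\qquad m=\tr\rho\le2+\varepsilon .
\]
By operator monotonicity, $\alpha^*\alpha\le\rho^{1/r}$ and
$\beta\beta^*\le\rho^{1/r}$. Let $a$ and $h_k$ be given by Lemma \ref{free}.
Using \eqref{mono}, Lemma \ref{dpi} for $\cE_k$, and \eqref{mono} again, we
find
\begin{align*}
\|\alpha y_k\beta\|_q&\le\|\rho^{1/2r}y_k\rho^{1/2r}\|_q\\
&\le\|(\cE_k\rho)^{1/2r}y_k(\cE_k\rho)^{1/2r}\|_q
\le2^{1/r}\|(a+h_k)\,y_k\,(a+h_k)\|_q .
\end{align*}
We expand the last product and take the $\ell_q$ norm in $k$. Recall that
$a\in L_{2r}(\N)$ and that $\|a\|_{2r}$ and $\|(h_k)\|_{2r}$ are at most
$m^{1/2r}$. With $1/s=1/p+1/2r$, H\"older's inequality and the definition of
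$\tn{y}$ give
\begin{align*}
\|(a\,y_k\,a)\|_q&\le m^{1/r}\,\tn{y},\\
\|(a\,y_k\,h_k)\|_q&\le\|(a\,y_k)\|_s\,\|(h_k)\|_{2r}\le m^{1/r}\,\tn{y},\\
\|(h_k\,y_k\,a)\|_q&\le\|(h_k)\|_{2r}\,\|(y_k\,a)\|_s\le m^{1/r}\,\tn{y},\\
\|(h_k\,y_k\,h_k)\|_q&\le\|(h_k)\|_{2r}^2\,\|(y_k)\|_p\le m^{1/r}\,\tn{y}.
\end{align*}
Therefore $\|(\alpha y_k\beta)\|_q\le4\,(4+2\varepsilon)^{1/r}\,\tn{y}$.
Letting $\varepsilon\to0$ and using \eqref{pisier}, we obtain ii).
\end{proof}

\subsection{Embedding into $L_p(\A;\ell_q^n)$}
Now let $\sA_k=\M\oplus\M$. The space $L_s(\sA_k)$ consists of the pairs
$(x',x'')$ of elements of $L_s(\M)$, with componentwise operations and norm
$(\frac12\|x'\|_s^s+\frac12\|x''\|_s^s)^{1/s}$. It contains $L_s(\N)$
diagonally.

\begin{proof}[Proof of Theorem \ref{A}]
For $a\in L_u(\N)$ and $b\in L_v(\N)$ we have $\|ax_kb\|_s=\|axb\|_s$. Hence
$\tn{Ux}=\|x\|_{\J_{p,q}^n}$, and the two inequalities follow from Theorem
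\ref{B}.

Given $y\in L_p(\A)^n$, write $\cE_k(y_k)=(y_k',y_k'')$ and define
\[
Wy=\frac1n\sum_{k=1}^n\frac{y_k'-y_k''}{2}\in L_p(\M).
\]
Then $WUx=x$. Let $u,v\in\{2r,\infty\}$, $a\in\ball_{L_u(\N)}$ and
$b\in\ball_{L_v(\N)}$. Since $s\ge q\ge1$, convexity and the module property
of $\cE_k$ give
\[
\Big\|a\,\frac{y_k'-y_k''}{2}\,b\Big\|_s\le\|a\,\cE_k(y_k)\,b\|_s
=\|\cE_k(ay_kb)\|_s\le\|ay_kb\|_s .
\]
By Theorem \ref{B} i) we conclude that
\[
n^{\frac1s}\|a\,(Wy)\,b\|_s\le n^{\frac1s-1}\sum_{k=1}^n\|ay_kb\|_s
\le\|(ay_kb)\|_s\le\|y\|_{L_p(\A;\ell_q^n)} .
\]
Thus $W$ is a contraction into $\J_{p,q}^n(\M,\E)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $\|\cdot\|_\theta$ denote the interpolation norm in the statement. By the
reiteration theorem,
$L_p(\A;\ell_q^n)=[L_p(\A;\ell_1^n),L_p(\A;\ell_p^n)]_\theta$ isometrically.
The maps $U$ and $W$ do not depend on $q$, so their bounds at the endpoints
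$1$ and $p$ may be interpolated. Together with Theorem \ref{A} for the index
$q$, this gives
\begin{gather*}
\|x\|_{\J_{p,q}^n}\le\|Ux\|_{L_p(\A;\ell_q^n)}\le16\,\|x\|_\theta,\\
\|x\|_\theta=\|WUx\|_\theta\le\|Ux\|_{L_p(\A;\ell_q^n)}
\le16\,\|x\|_{\J_{p,q}^n}.\qedhere
\end{gather*}
\end{proof}

\begin{remark}
Complementation does not require identical factors either. In the setting
of Theorem \ref{B} we have $\tn{(\cE_k(y_k))}\le\tn{y}$. Hence
$(y_k)\mapsto(\cE_k(y_k))$ is a projection of norm at most $16$ on
$L_p(\A;\ell_q^n)$ for all $1\le q\le p\le\infty$.
\end{remark}

\begin{remark}
Replacing $\N\subset\M$ by $\mathrm{M}_m\otimes\N\subset\mathrm{M}_m\otimes\M$
replaces $\A$ by $\mathrm{M}_m\otimes\A$, and $U$ and $W$ by their matrix
amplifications. The bounds in Theorem \ref{A} therefore hold at every matrix
level. This is the statement from which \cite{JP1} derives the operator space
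form of $(\Sigma_{pq})$, by identifying the matrix norms.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} S. Beigi, \emph{Sandwiched R\'enyi divergence satisfies data
processing inequality}, J. Math. Phys. \textbf{54} (2013), 122202.

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of
$\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{HJX} U. Haagerup, M. Junge and Q. Xu, \emph{A reduction method for
noncommutative $L_p$-spaces and applications}, Trans. Amer. Math. Soc.
\textbf{362} (2010), 2125--2165.

\bibitem{H} F. Hiai, \emph{Quantum $f$-Divergences in von Neumann Algebras},
Springer, 2021.

\bibitem{HJ} F. Hiai and A. Jen\v{c}ov\'a, \emph{$\alpha$-$z$-R\'enyi
divergences in von Neumann algebras: data processing inequality,
reversibility, and monotonicity properties in $\alpha,z$}, arXiv:2404.07617.

\bibitem{Je} A. Jen\v{c}ov\'a, \emph{R\'enyi relative entropies and
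noncommutative $L_p$-spaces}, arXiv:1609.08462.

\bibitem{J} M. Junge, \emph{Embedding of the operator space $OH$ and the
logarithmic `little Grothendieck inequality'}, Invent. Math. \textbf{161}
(2005), 225--286.

\bibitem{JP0} M. Junge and J. Parcet, \emph{The norm of sums of independent
noncommutative random variables in $L_p(\ell_1)$}, J. Funct. Anal.
\textbf{221} (2005), 366--406.

\bibitem{JP1} M. Junge and J. Parcet, \emph{Theory of amalgamated $L_p$
spaces in noncommutative probability}, arXiv:math/0511406. See also
\emph{Mixed-norm inequalities and operator space $L_p$ embedding theory},
Mem. Amer. Math. Soc. \textbf{203} (2010), no.~953. Theorem labels refer to
the arXiv text.

\bibitem{JP2} M. Junge and J. Parcet, \emph{Operator space $L_p$ embedding
theory I}, arXiv:0706.0550.

\bibitem{JP3} M. Junge and J. Parcet, \emph{A transference method in quantum
probability}, Adv. Math. \textbf{225} (2010), 389--444.

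\bibitem{JPX} M. Junge, J. Parcet and Q. Xu, \emph{Rosenthal type
inequalities for free chaos}, Ann. Probab. \textbf{35} (2007), 1374--1437.

\bibitem{JX1} M. Junge and Q. Xu, \emph{Noncommutative Burkholder/Rosenthal
inequalities}, Ann. Probab. \textbf{31} (2003), 948--995.

\bibitem{JX2} M. Junge and Q. Xu, \emph{Noncommutative Burkholder/Rosenthal
inequalities II: applications}, Israel J. Math. \textbf{167} (2008),
227--282.

\bibitem{Ka} S. Kato, \emph{On $\alpha$-$z$-R\'enyi divergence in the von
Neumann algebra setting}, arXiv:2311.01748.

\bibitem{Ko} H. Kosaki, \emph{Applications of the complex interpolation
method to a von Neumann algebra: non-commutative $L^p$-spaces}, J. Funct.
Anal. \textbf{56} (1984), 29--78.

\bibitem{Mc} C. A. McCarthy, \emph{$c_p$}, Israel J. Math. \textbf{5} (1967),
249--271.

\bibitem{P} G. Pisier, \emph{Non-commutative vector valued $L_p$-spaces and
completely $p$-summing maps}, Ast\'erisque \textbf{247} (1998).

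\bibitem{Ro} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned
by sequences of independent random variables}, Israel J. Math. \textbf{8}
(1970), 273--303.

\bibitem{T} M. Terp, \emph{$L^p$ spaces associated with von Neumann
algebras}, Notes, Copenhagen University, 1981.

\bibitem{V} D. Voiculescu, \emph{A strengthened asymptotic freeness result
for random matrices with applications to free entropy}, Internat. Math. Res.
Notices (1998), no.~1, 41--63.

\bibitem{Z} H. Zhang, \emph{From Wigner--Yanase--Dyson conjecture to
Carlen--Frank--Lieb conjecture}, Adv. Math. \textbf{365} (2020), 107053.

\end{thebibliography}

\end{document}
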